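\documentclass[preprint,12pt,authoryear]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\tv}{\tilde{v}}

\begin{document}

\begin{frontmatter}

\title{Efficient Resource Sharing with Two Signals: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Players who interfere strongly with one another can share a resource efficiently only by taking turns. Van der Schaar, Xiao and Zame gave four conditions that characterize when a simplex of turn-taking payoffs is self-generating, for a fixed discount factor and a binary public signal. We prove their theorem in about a page, directly from the definitions. The payoffs that can be decomposed by giving the turn to a particular player are those above one explicit vector. The theorem follows by looking at the vertices of the simplex and adding up $n$ thresholds. The argument also shows that one strict inequality in the original definitions must be made weak, and it yields the equilibrium algorithm and the two-player characterization.
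\end{abstract}

\begin{keyword}
repeated games \sep imperfect public monitoring \sep self-generation \sep turn-taking
\JEL C72 \sep C73
\end{keyword}

\end{frontmatter}

\section{Introduction}

A radio channel, a server or a prize is often worth most when only one agent tries to use it. Efficiency then calls for taking turns, and those who wait must be persuaded not to intrude. If intrusions are observed only through a noisy signal, punishments that destroy surplus will sometimes be triggered by mistake. An efficient scheme must therefore provide all of its incentives by reallocating future turns.

\citet{SXZ2013} (hereafter SXZ) determine when this can be done with two signals and a given discount factor. Their main result, Theorem 1, gives four conditions that are necessary and sufficient for the efficient payoffs above a floor $\mu$ to be self-generating in the sense of \citet{APS1990} (hereafter APS). This paper gives a short proof of that theorem.\footnote{Theorem numbers and comparisons refer to the arXiv version of SXZ. We have not been able to consult the text of the later journal article \citep{SXZ2015}.}

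The proof has two steps. First, we describe the two continuation payoffs by their normalized difference, the \emph{spread}. In this variable the incentive constraints involve neither the target payoff nor the discount factor, and a single spread is best for all targets. It follows that the targets at which player $i$ can be given the turn, if there are any, are exactly those satisfying
\[
v\ \ge\ \delta\mu+(1-\delta)c^i
\]
for an explicit vector $c^i$ (Proposition 1). Second, we ask when these $n$ sets cover the simplex (Theorem 1). The $i$-th vertex can belong only to the $i$-th set, and this gives three of the conditions. The fourth says that $n$ thresholds have weighted sum at most $1$.

The statement in SXZ needs one correction. Their conditions overlook a deviation that leaves the deviator's current payoff exactly unchanged while making the good signal more likely. In games with no such deviation, we prove the theorem as printed. In games with such a deviation, none of the sets in question is self-generating, although the printed conditions may hold. Replacing one ``$<$'' by ``$\le$'' covers both cases.

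For background on public monitoring see \citet{MS2006}; for patient players see \citet{FLM1994} and \citet{FLT2007}. Two comparisons matter here. The first is with the proof in SXZ, the only proof of the general theorem that we have seen. (\citet{XS2012} treat a special case in spectrum sharing, and \citet{XPS2011} a related problem with perfect monitoring.) SXZ obtain Conditions 1 and 2 by passing from self-generating sets to equilibrium strategies and applying two propositions about those strategies. For Condition 3 they eliminate $\delta$ from the incentive constraints, which produces coefficients that depend on the target. For Condition 4 they prove a lemma about these transformed constraints and then solve a max--min problem over targets and players. Sufficiency is deferred to the analysis of their algorithm. We keep two of their ideas: testing the vertices, and making the constraints of the waiting players bind. Our proof of Theorem 1 needs no equilibrium strategies, no transformed constraints and no max--min problem, and both directions come from the same equivalence.

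The second comparison is with the standard tools that we use in their place. Normalizing continuation payoffs on a hyperplane so that $\delta$ drops out of the incentive constraints is familiar from \citet{FL1994} and \citet{FLM1994}. Choosing a player whose claim exceeds a threshold is the pigeonhole argument by which \citet{Sorin1986} and \citet{FM1991} generate feasible payoffs without public randomization. Our contribution is to show that these two tools are enough for the whole theorem.

Section 2 sets out the model and Section 3 gives two examples. Section 4 treats a single target payoff, and Section 5 states the main theorem. Sections 6 and 7 draw the consequences for equilibrium strategies and for two players. Section 8 revisits the examples and Section 9 concludes. The proofs are collected in the Appendix.

\section{Model}

We use the reduced form of SXZ, in which their theorem is stated. Inequalities between vectors are coordinatewise.

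\subsection{Stage Game}

There are $n\ge 2$ players. Player $i$ has a compact metric action space $A_i$ and a continuous expected utility $U_i$ on $A=A_1\times\dots\times A_n$. A profile $a$ generates the public signal $y\in Y$ with probability $\rho(y|a)$, which is continuous in $a$.

\subsection{The Repeated Game}

The stage game is played in periods $0,1,2,\dots$, and payoffs are discounted averages with a common factor $\delta\in(0,1)$. Strategies are pure. A \emph{perfect public equilibrium} (PPE) is a profile of strategies that depend only on past signals and form an equilibrium after every history of signals.

A profile $a$ \emph{decomposes} $v$ with respect to $W\subset\R^n$ if there is a map $\gamma:Y\to W$ such that
\begin{align}
v&=(1-\delta)U(a)+\delta\sum_y\rho(y|a)\gamma(y),\label{PK}\\
v_j&\ge(1-\delta)U_j(a_j',a_{-j})+\delta\sum_y\rho(y|a_j',a_{-j})\gamma_j(y)
\quad\text{for all }j,\ a_j'.\label{IC}
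\end{align}
The set $W$ is \emph{self-generating} if each of its points is decomposed with respect to $W$ by some profile.

\subsection{Assumptions on Payoffs}

Each $U_i$ has a unique maximizer $\ta^i\in A$. At this profile we call $i$ \emph{active} and the other players \emph{inactive}. Put $\tv^i=U(\ta^i)$. The set $V$ of \emph{efficient payoffs} is the convex hull of $\tv^1,\dots,\tv^n$.

\medskip
\noindent\textbf{Assumption 1 } The family $(\tv^i)_i$ is linearly independent.

\medskip
\noindent\textbf{Assumption 2 } For some vector $\lambda$ with positive entries, $\lambda\cdot U(a)=1$ if $a\in\{\ta^1,\dots,\ta^n\}$ and $\lambda\cdot U(a)<1$ otherwise.

\medskip
We write $H=\{v\in\R^n:\lambda\cdot v=1\}$, so that $V\subset H$.

\subsection{Assumptions on Monitoring}

\noindent\textbf{Assumption 3 } There are two signals, and each has positive probability at every profile.

\medskip
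For each $i$ the signals are labeled good and bad: $Y=\{y^i_g,y^i_b\}$. Put $g_i=\rho(y^i_g|\ta^i)$ and $b_i=\rho(y^i_b|\ta^i)=1-g_i$. A deviation from $\ta^i$ by player $j$ (possibly $j=i$) changes $j$'s current payoff and the probability of the bad signal by
\[
G^i_j(a_j)=U_j(a_j,\ta^i_{-j})-\tv^i_j,\qquad
P^i_j(a_j)=\rho(y^i_b|a_j,\ta^i_{-j})-b_i .
\]

\noindent\textbf{Assumption 4 } Whenever $j\ne i$, some action $a_j$ has $G^i_j(a_j)>0$, and every such action has $P^i_j(a_j)>0$.

\section{Examples}

\noindent\textbf{Example 1: A Prisoners' Dilemma}

Consider the game in Table~\ref{tab} without the column $S$; it is an instance of the first example of SXZ. Here $\ta^1=(D,C)$, $\ta^2=(C,D)$ and $\lambda=(1/8,1/8)$. The same signal is good for both profiles. An inactive player who switches to $D$ gains $1$ and raises the probability of the bad signal by $1/4$. Assumptions 1--4 hold.

\begin{table}[ht]
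\centering
\caption{Payoffs (left) and probability of the good signal (right)}\label{tab}
\medskip
\begin{tabular}{c|ccc}
 & $C$ & $D$ & $S$\\ \hline
$C$ & $(2,2)$ & $(0,8)$ & $(0,0)$\\
$D$ & $(8,0)$ & $(1,1)$ & $(0,0)$
\end{tabular}
\qquad
\begin{tabular}{c|ccc}
 & $C$ & $D$ & $S$\\ \hline
$C$ & $1/2$ & $1/2$ & $1/2$\\
$D$ & $1/2$ & $1/4$ & $3/4$
\end{tabular}
\end{table}

\noindent\textbf{Example 2: Suppressing the Alarm}

Now include the column $S$. When player 1 is active, this action lets player 2 make the bad signal less likely at no cost to himself. Assumptions 1--4 still hold, since Assumption 4 restricts only strictly profitable deviations.

\section{Decomposing a Single Efficient Payoff}

For $j\ne i$ define
\begin{align*}
\alpha(i,j)&=\sup\big\{G^i_j(a_j)/P^i_j(a_j):\ G^i_j(a_j)>0\big\}\in(0,\infty],\\
\beta(i,j)&=\inf\big\{G^i_j(a_j)/P^i_j(a_j):\ G^i_j(a_j)\le0,\ P^i_j(a_j)<0\big\}\in[0,\infty],
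\end{align*}
with $\inf\emptyset=\infty$. These are the quantities of SXZ, except that they write $G^i_j(a_j)<0$ in the definition of $\beta$.

Deterring $j$ takes a spread of at least $\alpha(i,j)$ between the good and bad signals. Since continuation payoffs stay on $H$, the active player must bear an opposite spread of at least
\[
s_i=\frac1{\lambda_i}\sum_{j\ne i}\lambda_j\,\alpha(i,j).
\]
Call player $i$ \emph{admissible} if $s_i<\infty$ and
\[
\alpha(i,j)\le\beta(i,j)\ \text{ for all }j\ne i,\qquad
-G^i_i(a_i)\ge s_iP^i_i(a_i)\ \text{ for all }a_i.
\]
Define the vector $c^i$ by
\[
c^i_i=\tv^i_i+b_is_i,\qquad c^i_j=\tv^i_j+g_i\,\alpha(i,j)\quad(j\ne i).
\]

For $\mu\in\R^n$ let $V_\mu=\{v\in V:v\ge\mu\}$. Following SXZ, call $V_\mu$ \emph{regular} if for each $i$ it contains a point $\hat v^i$ with $\hat v^i_j=\mu_j$ for all $j\ne i$. These points are the vertices of the simplex $\{v\in H:v\ge\mu\}$. Since $V_\mu$ is convex, regularity gives
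\begin{equation}\label{simplex}
V_\mu=\{v\in H:v\ge\mu\}\ne\emptyset .
\end{equation}

\begin{proposition}\label{prop}
Let $V_\mu$ be regular and $v\in V_\mu$. A profile decomposes $v$ with respect to $V_\mu$ if and only if it equals $\ta^i$ for an admissible player $i$ such that
\begin{equation}\label{corner}
v\ \ge\ \delta\mu+(1-\delta)c^i .
\end{equation}
\end{proposition}

\section{Efficient Self-Generating Sets}

We can now state the theorem of SXZ.

\begin{theorem}\label{main}
A regular set $V_\mu$ is self-generating if and only if the following hold.

\medskip
\noindent\textbf{Condition 1 } For all $i\ne j$: $\ \alpha(i,j)\le\beta(i,j)$.

\medskip
\noindent\textbf{Condition 2 } For all $i$ and all $a_i\in A_i$:
\[
\tv^i_i-U_i(a_i,\ta^i_{-i})\ \ge\ \frac1{\lambda_i}\sum_{j\ne i}\lambda_j\,\alpha(i,j)\big[\rho(y^i_b|a_i,\ta^i_{-i})-b_i\big].
\]

\noindent\textbf{Condition 3 } For all $i\ne j$: $\ \mu_j\ge\tv^i_j+\alpha(i,j)(1-b_i)$.

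\medskip
\noindent\textbf{Condition 4 }
\[
\delta\ \ge\ \underline\delta_\mu=\left(1+\frac{1-\sum_i\lambda_i\mu_i}{\sum_i\big[\lambda_i\tv^i_i+\sum_{j\ne i}\lambda_j\,\alpha(i,j)\,b_i\big]-1}\right)^{-1}.
\]
\end{theorem}

If some $\alpha(i,j)$ is infinite, Condition 3 fails and the others need not be evaluated. Otherwise Conditions 1 and 2 say that every player is admissible. Condition 3 says that $\mu_j\ge c^i_j$ for $j\ne i$, so that only the $i$-th coordinate of \eqref{corner} can fail on $V_\mu$. That coordinate asks that $v_i$ reach the threshold
\[
\theta_i=\delta\mu_i+(1-\delta)c^i_i,
\]
and Condition 4 is a rearrangement of $\lambda\cdot\theta\le1$.

The statement differs from the printed one in two ways. First, SXZ assume that $V_\mu$ is not an extreme point of $V$; we do not need this. Second, there is the weak inequality in $\beta$. Call a deviation from $\ta^i$ by an inactive player $j$ \emph{free} if $G^i_j(a_j)=0$ and $P^i_j(a_j)<0$.
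\begin{itemize}
\item If there is no free deviation, the two definitions of $\beta$ agree, and Conditions 1--4 are exactly the printed ones.
\item If there is a free deviation, then $\beta(i,j)=0<\alpha(i,j)$, so no regular $V_\mu$ is self-generating. The printed necessity claim then holds vacuously, and the printed sufficiency claim fails whenever its hypotheses are met. Section 8 shows that they can be met.
\end{itemize}
Theorem~\ref{main} thus contains every true instance of the printed statement.

\section{Equilibrium Strategies}

Let $t^i$ be the vector with $t^i_i=-s_i$ and $t^i_j=\alpha(i,j)$ for $j\ne i$. In our notation, the algorithm of SXZ keeps a state $v\in V_\mu$ and repeats two steps.
\begin{enumerate}
\item Choose $i$ to maximize the indicator $d_i(v)=(v_i-\mu_i)/(c^i_i-v_i)$, breaking ties toward the largest index, and play $\ta^i$.
\item Replace $v$ by $[v-(1-\delta)(\tv^i-b_it^i)]/\delta$ after the signal $y^i_g$, and by $[v-(1-\delta)(\tv^i+g_it^i)]/\delta$ after the signal $y^i_b$.
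\end{enumerate}

\begin{theorem}[Theorem 2 of SXZ]\label{alg}
Let $V_\mu$ be regular and let Conditions 1--4 hold. Started at any $v\in V_\mu$, the algorithm defines a PPE with payoff $v$.
\end{theorem}

The proof shows that any public rule that selects a player with $v_i\ge\theta_i$ works equally well.

\section{Two Players}

Let $E(\delta)$ be the set of PPE payoffs that lie in $V$. For two players, Proposition~\ref{prop} also gives Theorem 4 of SXZ. Their proof appeals to the convexity of $E(\delta)$, which we do not need.

\begin{theorem}\label{two}
Let $n=2$ and $\bar\mu=(c^2_1,c^1_2)$. If both players are admissible and $\lambda\cdot\bar\mu<1$, then $\underline\delta_{\bar\mu}<1$ and $E(\delta)\subset V_{\bar\mu}$ for every $\delta$, with equality for $\delta\ge\underline\delta_{\bar\mu}$. Otherwise $E(\delta)$ is empty for every $\delta$.
\end{theorem}

\section{Examples, Revisited}

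\noindent\textbf{Example 1 } Here $\alpha(i,j)=4$ and $\beta(i,j)=\infty$. An active player cannot affect the signal, so both players are admissible. We have $c^1=(10,2)$ and $c^2=(2,10)$. At the lowest possible floor, $\mu=(2,2)$, both thresholds equal $10-8\delta$. Every division of the total payoff $8$ gives someone that much exactly when $\delta\ge3/4$. For these discount factors, $E(\delta)$ is the segment from $(6,2)$ to $(2,6)$.

\bigskip
\noindent\textbf{Example 2 } The action $S$ is a free deviation from $(D,C)$. It enters neither $\alpha$ nor the printed version of $\beta$, and an active player still cannot affect the signal. So all four printed conditions hold for $\mu=(2,2)$ and $\delta\ge3/4$.

Yet $(6,2)$ cannot be decomposed with respect to $V_\mu$. At $(D,C)$, deterring $D$ requires $\gamma_2(y_g)>\gamma_2(y_b)$, while deterring $S$ requires $\gamma_2(y_g)\le\gamma_2(y_b)$. At $(C,D)$, player 2 receives $8$ today, so his expected continuation payoff would have to be below $2$. All other profiles are inefficient. The correction to $\beta$ is therefore needed.

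\section{Conclusion}

With two signals, the spreads that enforce a given player's turn include one that is smallest in absolute value for all players at once. This is why each set of decomposable targets is described by a single vector inequality, and why self-generation comes down to adding thresholds. With more signals there need be no such smallest incentive scheme, and the corresponding covering problem is not addressed here.

\section*{Appendix}

The first two proofs make up the entire proof of the main theorem. They use no outside results.

\bigskip
\noindent\textbf{Proof of Proposition 1 }
Since $v$ and the continuation payoffs lie in $H$, equation \eqref{PK} forces $\lambda\cdot U(a)=1$. So only the profiles $a=\ta^i$ can decompose $v$. Fix one, and introduce the spread
\[
t=\frac{\delta}{1-\delta}\big[\gamma(y^i_g)-\gamma(y^i_b)\big]\in\R^n .
\]
The solutions of \eqref{PK} are parametrized by $t$:
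\begin{equation}\label{gamma}
\delta\gamma(y^i_g)=v-(1-\delta)(\tv^i-b_it),\qquad
\delta\gamma(y^i_b)=v-(1-\delta)(\tv^i+g_it).
\end{equation}
By \eqref{simplex}, both continuation payoffs lie in $V_\mu$ if and only if $\lambda\cdot t=0$ and
\begin{equation}\label{floor}
v_j\ge\delta\mu_j+(1-\delta)\big(\tv^i_j+\max\{g_it_j,\,-b_it_j\}\big)\quad\text{for all }j.
\end{equation}
Subtracting \eqref{PK} from \eqref{IC} turns the incentive constraints into
\begin{equation}\label{spread}
G^i_j(a_j)\le t_jP^i_j(a_j)\quad\text{for all }j,\ a_j .
\end{equation}

Let $j\ne i$. By Assumption 4, the actions with $G^i_j>0$ require exactly that $t_j\ge\alpha(i,j)$, which makes $t_j$ positive. The actions with $G^i_j\le0\le P^i_j$ then impose nothing, and the remaining actions require exactly that $t_j\le\beta(i,j)$. So \eqref{spread} for player $j$ says that $\alpha(i,j)\le t_j\le\beta(i,j)$.

Suppose that some $t$ with $\lambda\cdot t=0$ satisfies \eqref{floor} and \eqref{spread}. Then $t_j\ge\alpha(i,j)>0$ for $j\ne i$, so $s_i$ is finite and $t_i\le-s_i<0$. Replace $t$ by the vector $t^i$ with $t^i_j=\alpha(i,j)$ for $j\ne i$ and $t^i_i=-s_i$. This keeps $\lambda\cdot t=0$, and moves each coordinate weakly toward zero without changing its sign. Hence \eqref{floor} still holds. So does \eqref{spread}: for $j\ne i$ by the previous paragraph, and for $j=i$ because it is linear in $t_i$ and also holds at $t_i=0$, as $\ta^i$ maximizes $U_i$.

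Thus $\ta^i$ decomposes $v$ if and only if $t^i$ is finite and satisfies \eqref{floor} and \eqref{spread}. For $t=t^i$, \eqref{floor} is \eqref{corner} and \eqref{spread} is the admissibility of $i$. \qed

\bigskip
\noindent\textbf{Proof of Theorem 1 }
Every $v\in V_\mu$ satisfies
\begin{equation}\label{order}
\mu_i\le v_i\le\tv^i_i<c^i_i\quad\text{for all }i .
\end{equation}
Hence $\theta_i=\delta\mu_i+(1-\delta)c^i_i>\mu_i$, and the numbers $M=\lambda\cdot\mu$ and $K=\sum_i\lambda_ic^i_i$ satisfy $M\le1<K$. When all the $\alpha(i,j)$ are finite, $\underline\delta_\mu=(K-1)/(K-M)$ and $\lambda\cdot\theta=K-\delta(K-M)$. So Condition 4 is equivalent to $\lambda\cdot\theta\le1$.

\emph{Sufficiency.} By Conditions 1--3, every player is admissible. Let $v\in V_\mu$. Since $\lambda\cdot v=1\ge\lambda\cdot\theta$, some $i$ has $v_i\ge\theta_i$. For $j\ne i$, Condition 3 gives $v_j\ge\mu_j\ge\delta\mu_j+(1-\delta)c^i_j$. So \eqref{corner} holds, and $\ta^i$ decomposes $v$.

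\emph{Necessity.} By Proposition~\ref{prop}, for each $v\in V_\mu$ there is an admissible $k$ with $v\ge\delta\mu+(1-\delta)c^k$. In particular $v_k\ge\theta_k>\mu_k$. At the vertex $v=\hat v^i$ this forces $k=i$. So every $i$ is admissible, which gives Conditions 1 and 2. The other coordinates at that vertex give $\mu_j\ge c^i_j$, which is Condition 3. Finally, if $\lambda\cdot\theta>1$, the segment from $\mu$ to $\theta$ meets $H$ before reaching $\theta$. The meeting point lies in $V_\mu$ by \eqref{simplex} and has $v_k<\theta_k$ for every $k$, a contradiction. This gives Condition 4. \qed

\bigskip
\noindent\textbf{Proof of Theorem 2 }
By \eqref{order}, the denominator of $d_i(v)$ is positive, so $v_i\ge\theta_i$ if and only if $d_i(v)\ge(1-\delta)/\delta$. Some player reaches his threshold, hence so does the player $i$ with the largest indicator. By the two proofs above, $\ta^i$ decomposes $v$ with the continuation payoffs \eqref{gamma} for $t=t^i$. These are the updates in the algorithm, so the state stays in $V_\mu$.

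What remains is the usual APS argument. Start after any public history, and let $v(T)$ be the state $T$ periods later. Let player $j$ use any strategy while the others follow the algorithm, and let $a(\tau)$ be the profile played $\tau$ periods after the start. Iterating \eqref{IC} gives
\[
v_j(0)\ \ge\ \mathbb{E}\Big[(1-\delta)\sum_{\tau<T}\delta^\tau U_j(a(\tau))+\delta^Tv_j(T)\Big].
\]
By \eqref{PK}, equality holds if $j$ follows the algorithm too. Since $V_\mu$ is bounded, letting $T\to\infty$ shows that compliance yields $v_j(0)$ and that no strategy yields more. \qed

\bigskip
\noindent\textbf{Proof of Theorem 3 }
Suppose that $E(\delta)\ne\emptyset$, and put $\mu_j=\inf\{v_j:v\in E(\delta)\}$. Since $H$ is a line of negative slope, $V_\mu$ is the smallest closed segment containing $E(\delta)$. It is regular, and its endpoints $\hat v^1,\hat v^2$ lie in the closure of $E(\delta)$.

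Each $v\in E(\delta)$ is decomposed by the first profile and the continuation payoffs of a PPE that yields $v$. By \eqref{PK} and Assumptions 2 and 3, those continuation payoffs lie in $V$, hence in $E(\delta)\subset V_\mu$. Proposition~\ref{prop} shows that the points of $V_\mu$ that can be decomposed with respect to $V_\mu$ form a closed set. This set therefore contains $\hat v^1$ and $\hat v^2$. The vertex argument in the proof of Theorem~\ref{main} now shows that both players are admissible, that $\mu\ge\bar\mu$, and that $\hat v^1_1>\mu_1$. Hence $E(\delta)\subset V_{\bar\mu}$ and $\lambda\cdot\bar\mu\le\lambda\cdot\mu<1$.

Conversely, suppose that both players are admissible and $\lambda\cdot\bar\mu<1$. We have $V=\{v\in H:v\ge(\tv^2_1,\tv^1_2)\}$ and $\bar\mu\ge(\tv^2_1,\tv^1_2)$, so $V_{\bar\mu}$ is regular. Conditions 1--3 hold for $\bar\mu$, and $\underline\delta_{\bar\mu}<1$ because $\lambda\cdot\bar\mu<1$. For $\delta\ge\underline\delta_{\bar\mu}$, Theorem~\ref{alg} gives $V_{\bar\mu}\subset E(\delta)$. \qed

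\end{document}
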